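\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand\sm[1]{\begin{bsmallmatrix}#1\end{bsmallmatrix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Dih}{\mathrm{Dih}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Degrees of isogenies with $j$-invariant in a number field]{Degrees of isogenies of non-CM elliptic curves with $j$-invariant in an arbitrary number field}
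\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $k$ and every $d\geq1$, we determine the integers $n$ such that infinitely many $j\in k$ belong to elliptic curves with a cyclic $n$-isogeny over a degree $d$ extension of $k$. For odd $d$ coprime to an explicit constant, we express all the isogeny degrees that occur, with no $j$-invariant left out, in terms of those that occur over $k$. For $k=\Q$ and $d>3$ prime, the latter result is a theorem of Novak.
\end{abstract}
\maketitle

\section{Introduction}

\noindent An \emph{$n$-isogeny} is an isogeny whose kernel is cyclic of order $n$. Elliptic curves with an $n$-isogeny are classified by the modular curve $X_0(n)$, which covers the $j$-line with degree
$$\psi(n)=n\prod_{\ell\mid n}(1+1/\ell).$$
Points of a given degree on these curves are hard to describe. More can be said when the $j$-invariant is confined to a fixed field.

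\begin{question}
Fix a number field $k$ and an integer $d\geq 1$. For which $n$ does some non-CM elliptic curve with $j$-invariant in $k$ have an $n$-isogeny over a degree $d$ extension of $k$?
\end{question}

We write $\Psi_k(d)$ for the set of these $n$, and $\Psi_k^\infty(d)$ for the set of those which arise from infinitely many $j\in k$. For a single curve $E/k$, we write $\Psi_E(d)$ for the set of $n$ such that $E$ has an $n$-isogeny over some degree $d$ extension of $k$.

The curve $X_0(m)$ has genus $0$, respectively $1$, exactly when $m$ lies in
$$\cG_0=\{1,\dots,10,12,13,16,18,25\},$$
$$\cG_1=\{11,14,15,17,19,20,21,24,27,32,36,49\}.$$
By Faltings' theorem \cite{Faltings}, $\Psi_k^\infty(1)$ consists of $\cG_0$ and of the $m\in\cG_1$ for which $X_0(m)(k)$ has positive rank.

One way to produce points on $X_0(n)$ is to pull back $k$-rational points of $X_0(m)$ for $m\mid n$. Accordingly, for a set $\mathcal S$ of positive integers we put
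$$\mathcal S^{[d]}=\Bigl\{n:\text{ there is } m\in\mathcal S\text{ with } m\mid n\text{ and }\tfrac{\psi(n)}{\psi(m)}\Bigm| d\Bigr\}.$$
If $\gcd(d,6)=1$, this is the set of products $mt$ with $m\in\mathcal S$, $t\mid d$, and every prime factor of $t$ dividing $m$.

Most earlier work concerns $k=\Q$. The set $\Psi_\Q(1)$ is due to Mazur \cite{Mazur} and Kenku (see \cite{Kenku}), and Najman \cite{Najman} studied the primes in $\Psi_\Q(d)$. In our notation, Vukorepa \cite{Vukorepa} showed that $\Psi_\Q(2)=\Psi_\Q(1)^{[2]}$, and the main results of Novak \cite{Novak} read
$$\Psi_\Q(3)=\Psi_\Q(1)^{[3]}\cup\{28\},\qquad \Psi_\Q(p)=\Psi_\Q(1)^{[p]}\quad\text{for primes }p>3.$$
Terao \cite{Terao} then computed the degrees of points of $X_0(n)$ with rational $j$-invariant. His result is unconditional for the degrees which occur infinitely often, and assumes a conjecture of Zywina for the others. Over a general base field, Genao \cite{Genao} showed that no new isogenies appear in degrees coprime to a constant $B(k)$, under a hypothesis which holds if GRH is true and $k$ has no rationally defined CM.

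We show that the pattern in Novak's theorems holds over every number field and in every degree, up to finitely many $j$-invariants for each $n$.

\begin{theorem}\label{thm:infinite}
For every number field $k$ and every $d\geq 1$,
$$\Psi_k^\infty(d)=\Psi_k^\infty(1)^{[d]}.$$
In other words, $n\in\Psi_k^\infty(d)$ if and only if $\psi(n)/\psi(m)$ divides $d$ for some divisor $m$ of $n$ such that
\begin{itemize}
\item $m\in\cG_0$, or
\item $m\in\cG_1$ and $X_0(m)(k)$ has positive rank.
\end{itemize}
\end{theorem}

Thus the answer depends on $k$ only through the ranks of twelve elliptic curves. For example, $28\notin\Psi_k^\infty(3)$ for every $k$. The theorem follows from a statement about individual isogenies. For a cyclic subgroup $C\subset E(\overline k)$, let $k(C)$ be its field of definition and $C[m]$ its $m$-torsion subgroup.

\begin{theorem}\label{thm:pullback}
Let $k$ be a number field and $n\geq1$. There is a finite set $J\subset k$ with the following property. If $E/k$ is an elliptic curve with $j(E)\notin J$ and $C\subset E(\overline k)$ is cyclic of order $n$, then $n$ has a divisor $m\in\Psi_k^\infty(1)$ such that
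$$[k(C):k(C[m])]=\psi(n)/\psi(m).$$
\end{theorem}

The case $k=\Q$ of these two theorems follows from the computations in \cite{Terao}.

In odd degree we can account for every $j$-invariant. Call a prime $\ell$ \emph{critical} for $k$ if, for every prime of $k$ above $\ell$, the ramification index $e$ is even or satisfies $\ell\leq 6e+1$. The primes $2,3,5,7$ are always critical, and all other critical primes ramify in $k$. Let $D_k$ be the odd part of
$$3\prod_{\ell\text{ critical}}(\ell^2-1).$$

\begin{theorem}\label{thm:odd}
Let $k$ be a number field and let $d$ be odd. Then
$$\Psi_k(d)=\bigcup_{d_0\mid\gcd(d,D_k)}\Psi_k(d_0)^{[d/d_0]}.$$
In particular, $\Psi_k(d)=\Psi_k(1)^{[d]}$ if $\gcd(d,D_k)=1$. Both statements also hold for $\Psi_E$, for every elliptic curve $E/k$.

Moreover, if $j(E)$ lies outside a finite set depending only on $k$, then $\Psi_E(d)=\Psi_E(1)^{[d]}$ for all $d$ coprime to $6$.
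\end{theorem}

\begin{corollary}\label{cor:odd}
We have $\Psi_k(d)=\Psi_k(1)^{[d]}$ in each of the following cases:
\begin{itemize}
\item $\gcd(d,6)=1$, and above every prime $\ell\geq 11$ there is an unramified prime of $k$;
\item $[k:\Q]$ is odd, and all prime factors of $d$ exceed $3[k:\Q]+1$.
\end{itemize}
\end{corollary}

The first case includes $\Q$, all fields unramified outside $\{2,3,5,7\}$, and all fields of degree at least $3$ with squarefree discriminant.

Ideally, one finite list of curves would explain all departures from the formula of Theorem \ref{thm:infinite}, in all degrees at once. We do not prove this for every $k$, but we obtain the following.

\begin{theorem}\label{thm:uniform}
Let $k$ be a number field such that $\Psi_k(1)$ contains only finitely many primes. Then there are non-CM elliptic curves $E_1,\dots,E_s$ over $k$ such that
$$\Psi_k(d)=\Psi_k^\infty(1)^{[d]}\cup\Psi_{E_1}(d)\cup\dots\cup\Psi_{E_s}(d)$$
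for all odd $d$. If Serre's uniformity question has a positive answer over $k$, the curves can be chosen so that this holds for all $d$.
\end{theorem}

\begin{remark}
The first hypothesis is necessary, as the case $d=1$ shows. By Momose \cite[Theorem B]{Momose}, it holds for all quadratic fields except possibly the nine imaginary ones of class number one. For these fields the statement for odd $d$ is therefore unconditional. Serre's question asks whether the mod $\ell$ representations of all non-CM curves over $k$ are surjective once $\ell$ exceeds a bound depending on $k$. Turcas \cite{Turcas} derives a positive answer from the Bombieri--Lang conjecture, and reports that Alp\"oge has announced a proof. We do not rely on that announcement.
\end{remark}

\begin{remark}
The proofs use neither machine computation nor tables of Galois images. The main tool for Theorems \ref{thm:infinite} and \ref{thm:pullback} is a lower bound for the genus of a modular curve in terms of its orbits on cyclic subgroups (Proposition \ref{prop:genus}). The finite sets of $j$-invariants come from Faltings' theorem, and we do not determine them. In particular, we do not reprove the result of \cite{Novak} that $28$ is the only extra value for $k=\Q$, $d=3$.
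\end{remark}

\section{Galois orbits of cyclic subgroups}

Quadratic twisting does not change the Galois action on subgroups, so we may work with curves $E$ defined over $k$. A number field has extensions of every degree. Hence $n\in\Psi_E(d)$ if and only if $[k(C):k]$ divides $d$ for some cyclic $C\subset E(\overline k)$ of order $n$. The degree $[k(C):k]$ is the length of the Galois orbit of $C$. We will also use that $k$ contains only finitely many CM $j$-invariants.

Let $P_n$ be the set of cyclic subgroups of order $n$ of $(\Z/n\Z)^2$. It has $\psi(n)$ elements and is the product of the sets $P_{\ell^b}$ for $\ell^b\,\|\,n$. The group $\SL_2(\Z/n\Z)$ acts transitively on it. For $m\mid n$, the reduction map $P_n\to P_m$ corresponds, after a choice of basis of $E[n]$, to $C\mapsto C[m]$.

\subsection{Functions on $P_n$}

Let $V_n$ be the space of functions $P_n\to\Q$. We regard $V_m$ as a subspace of $V_n$ when $m\mid n$. Put $U_1=V_1$, and let $U_{\ell^b}\subset V_{\ell^b}$ consist of the functions with sum zero on each fibre of $P_{\ell^b}\to P_{\ell^{b-1}}$. For general $m$, put $U_m=\bigotimes_{\ell^b\|m}U_{\ell^b}$. Then
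$$V_n=\bigoplus_{m\mid n}U_m$$
as representations of $\GL_2(\Z/n\Z)$. These spaces are familiar from the local theory of newforms; see Casselman \cite{Casselman}. Over $\mathbb C$ their restrictions to $\SL_2$ can be reducible, so it matters that we use rational coefficients.

\begin{lemma}\label{lem:irreducible}
The $U_m$ with $m\mid n$ are irreducible and pairwise non-isomorphic representations of $\SL_2(\Z/n\Z)$ over $\Q$.
\end{lemma}

\begin{proof}
Let $T=\sm{1&1\\0&1}$. The power $T^s$ fixes $\langle(x,y)\rangle\in P_m$ if and only if $m\mid sy^2$. So $T$ has exactly one orbit of length $m$, formed by the points $\langle(x,1)\rangle$. Let $W_0\subset V_m$ be the largest $T$-stable subspace on which all eigenvalues of $T$ are primitive $m$-th roots of unity. It follows that $W_0\cong\Q(\zeta_m)$ is a simple $\Q[T]$-module.

For $\ell^b\,\|\,m$, let $T_\ell$ be the component of $T$ in $\SL_2(\Z/\ell^b\Z)$, and put $\tau_\ell=T_\ell^{\ell^{b-1}}$. The conjugates of $\tau_\ell$ generate a group which is transitive on every fibre of $P_{\ell^b}\to P_{\ell^{b-1}}$. Indeed, for $b=1$ this group is $\SL_2(\F_\ell)$, and for $b>1$ the element $\tau_\ell$ is itself transitive on the fibre through $\langle(0,1)\rangle$. This group therefore fixes no non-zero vector of $U_m$. Hence $\tau_\ell-1$ kills no non-zero $\SL_2(\Z/\ell^b\Z)$-stable subspace of $U_m$.

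Let $W\subset U_m$ be a non-zero subrepresentation. The factors $\SL_2(\Z/\ell^b\Z)$ commute with each other, so applying the last statement one prime at a time gives
$$W'=\prod_{\ell\mid m}(\tau_\ell-1)\,W\neq0.$$
The space $W'$ is $T$-stable, and the eigenvalues of each $T_\ell$ on it are primitive $\ell^b$-th roots of unity. Thus $W'=W_0$. Every non-zero subrepresentation of $U_m$ contains $W_0$, so $U_m$ is irreducible by Maschke's theorem. Finally, $T$ acts on $U_m$ with order exactly $m$, so $U_m$ determines $m$.
\end{proof}

\begin{definition}
For $G\leq\GL_2(\Z/n\Z)$, let $L(G)$ be the set of $m\mid n$ with $U_m^G\neq0$.
\end{definition}

A prime $\ell\mid n$ lies in $L(G)$ exactly when $G$ is intransitive on $P_\ell$. Suppose that $a,b$ are coprime divisors of $n$. Rational representations of a finite group are self-dual, so $ab\in L(G)$ exactly when $U_a$ and $U_b$ have a common irreducible constituent as representations of $G$. In particular, $a,b\in L(G)$ implies $ab\in L(G)$.

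\subsection{A lower bound for the genus}

Let $X(n)$ be the geometrically connected modular curve of full level $n$. For $\Gamma\leq\SL_2(\Z/n\Z)$, let $X_\Gamma$ be its quotient by $\Gamma$, and let $g(\Gamma)$ be the genus of $X_\Gamma$. Write $g_0(m)$ for the genus of $X_0(m)$. Let $\gamma(m)$ be the number of normalised newforms of weight $2$ and trivial character whose level divides $m$. By Atkin--Lehner theory \cite{AL}, a newform of level $M\mid m$ contributes the number of divisors of $m/M$ to $g_0(m)$. Equivalently,
\begin{equation}\label{eq:AL}
g_0(m)=\sum_{r\mid m}\gamma(r).
\end{equation}

\begin{proposition}\label{prop:genus}
If $\Gamma\leq\Gamma'\leq\SL_2(\Z/n\Z)$, then
$$g(\Gamma)\geq g(\Gamma')+\sum_{m\in L(\Gamma)\setminus L(\Gamma')}\gamma(m).$$
In particular, $g(\Gamma)\geq\sum_{m\in L(\Gamma)}\gamma(m)$.
\end{proposition}

\begin{proof}
Consider $H=H^1(X(n)(\mathbb C),\Q)$ as a representation of $\SL_2(\Z/n\Z)$. We have $\dim H^\Gamma=2g(\Gamma)$. Frobenius reciprocity gives $\dim\Hom(V_m,H)=2g_0(m)$ for $m\mid n$. By \eqref{eq:AL} and induction on $m$, we get $\dim\Hom(U_m,H)=2\gamma(m)$.

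By Lemma \ref{lem:irreducible}, $\End(U_m)$ is a division algebra, say of dimension $\epsilon_m$ over $\Q$. So $U_m$ has multiplicity $2\gamma(m)/\epsilon_m$ in $H$. The space $U_m^\Gamma$ is a module over $\End(U_m)$, so its dimension is at least $\epsilon_m$ if it is non-zero. For $m\in L(\Gamma)\setminus L(\Gamma')$, the $U_m$-isotypic part of $H$ therefore contributes at least $2\gamma(m)$ to $\dim H^\Gamma$ and nothing to $\dim H^{\Gamma'}$. Every other isotypic part contributes at least as much to the former as to the latter. For the last assertion, take $\Gamma'=\SL_2(\Z/n\Z)$.
\end{proof}

\begin{lemma}\label{lem:gamma}
We have $\gamma(m)=0$ if and only if $m\in\cG_0$, and $\gamma(m)=1$ if and only if $m\in\cG_1\cup\{22,28\}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:AL}. So does $\gamma(m)=1$ for the listed values, since $g_0(22)=g_0(28)=2$. Suppose that $\gamma(m)=1$, and let $M\mid m$ be the level of the unique newform. Then $M\in\cG_1$, and $g_0(M\ell)=2$ for every prime $\ell\mid m/M$. The levels of genus two are $22,23,26,28,29,31,37,50$. So if $m\neq M$, then $M\in\{11,14\}$ and $m/M$ is a power of $2$. If $4M\mid m$, we would have $g_0(4M)=3$. But $g_0(44)=4$ and $g_0(56)=5$.
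\end{proof}

\subsection{Groups of genus at most one}

To exclude $22$ and $28$ we need the genera of six groups. Recall \cite[Theorem 3.1.1]{DS} that a subgroup of index $i$ in $\PSL_2(\Z)$ has genus
$$1+\frac{i}{12}-\frac{e_2}{4}-\frac{e_3}{3}-\frac{e_\infty}{2}.$$
Here $e_2$ and $e_3$ count the cosets fixed by elements of order $2$ and $3$ of $\PSL_2(\Z)$, and $e_\infty$ counts the orbits of $T$ on the cosets. In a finite group, an element $s$ with centraliser $Z(s)$ and conjugacy class $[s]$ fixes $|Z(s)|\cdot|[s]\cap\Gamma|/|\Gamma|$ cosets of a subgroup $\Gamma$.

In $\PSL_2(\F_{11})$ the elements of order $2$ and of order $3$ each form one class, with centralisers of order $12$ and $6$. The same holds in $\PSL_2(\F_7)$, with centralisers of order $8$ and $3$. In $\SL_2(\Z/4\Z)/\{\pm I\}\cong S_4$, the elements of order $2$ and $3$ of $\PSL_2(\Z)$ and the matrix $T$ become a transposition, a $3$-cycle and a $4$-cycle.

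Let $B\leq\PSL_2(\F_7)$ be a Borel subgroup, and let $R\leq\PSL_2(\F_7)$ be any subgroup isomorphic to $S_4$. Write $\Dih_h$ for a dihedral group of order $h$. The data above give the following table.
$$
\begin{array}{c|c|cccc|c}
\text{ambient group}&\text{subgroup}&i&e_2&e_3&e_\infty&\text{genus}\\\hline
\PSL_2(\F_{11})&A_4&55&3&4&5&1\\
&\Dih_{12}&55&7&1&5&1\\\hline
S_4\times\PSL_2(\F_7)&\Dih_8\times R&21&3&0&2&1\\
&S_3\times R&28&6&1&1&1\\
&A_3\times B&64&0&4&4&3\\
&\text{graph of }S_4\xrightarrow{\sim}R&168&8&3&6&9
\end{array}
$$

\begin{lemma}\label{lem:levels}
If $g(\Gamma)\leq1$, then $L(\Gamma)\subset\cG_0\cup\cG_1$, and $L(\Gamma)$ contains at most one element of $\cG_1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:genus} and Lemma \ref{lem:gamma}, it is enough to rule out $ab\in L(\Gamma)$ for $(a,b)=(2,11)$ and $(4,7)$. Suppose that $ab\in L(\Gamma)$. Reducing modulo $ab$ and adjoining scalars preserves this condition and does not increase the genus. So we may regard $\Gamma$ as a subgroup of $S_3\times\PSL_2(\F_{11})$ or of $S_4\times\PSL_2(\F_7)$, with projections $\Gamma_a$ and $\Gamma_b$. We use two observations.
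\begin{enumerate}
\item[(i)] $\Gamma_b$ is not both perfect and transitive on $P_b$. Otherwise the derived series of $\Gamma$ would end in $1\times\Gamma_b$, which has no non-zero invariants in $U_{ab}$.
\item[(ii)] $\Gamma$ does not lie in a direct product $\Gamma'$ of genus $1$ whose second factor is transitive on $P_b$. Otherwise $ab\notin L(\Gamma')$, and Proposition \ref{prop:genus} would give $g(\Gamma)\geq2$.
\end{enumerate}

\textbf{Case $ab=22$.} Proposition \ref{prop:genus} gives $11\notin L(\Gamma)$, so $\Gamma_{11}$ is transitive on $P_{11}$. The subgroups of $\PSL_2(\F_{11})$ of order divisible by $12$ are $A_4$, $\Dih_{12}$, $A_5$ and the whole group. The first two are excluded by (ii) and the table, and the last two by (i).

\textbf{Case $ab=28$.} The stabiliser in $S_4$ of a point of $P_4$ is cyclic of order $4$. So $S_4$ acts on $P_4$ as the rotation group of a cube acts on its faces, and $U_4$ is the three-dimensional representation by rotations. By (i), $\Gamma_7$ is a proper subgroup of $\PSL_2(\F_7)$. Thus it either lies in some $B$ and has order divisible by $7$, or lies in some $R$.

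In the first case $\Gamma$ contains a subgroup of order $7$, which acts trivially on $U_4$. Its invariants in $U_7$ form a line on which $B$ acts trivially. Hence $4,7\in L(\Gamma)$. So $\Gamma_4$ consists of rotations about one axis, and is a $2$-group or has order $3$. If it is a $2$-group, then $2\in L(\Gamma)$, so $14,28\in L(\Gamma)$ and $g(\Gamma)\geq2$. If it has order $3$, then $g(\Gamma)\geq3$ by the table.

Now let $\Gamma_7\leq R$. The group $R$ is transitive on $P_7$, since its point stabilisers have order dividing $\gcd(24,21)=3$. By (ii) and the table, $\Gamma_4$ lies in no $\Dih_8$ and in no $S_3$, so it contains $A_4$. Then $U_4$ is irreducible under $\Gamma$, and so embeds in $U_7$. As $S_4$ acts faithfully on $U_4$, the projection $\Gamma\to\Gamma_7$ is injective. So $\Gamma_4$ is a quotient of $\Gamma_7\leq R$, and $\Gamma$ is the graph of an isomorphism between two copies of $A_4$ or of $S_4$. Every automorphism of $A_4$ extends to $S_4$, so $g(\Gamma)\geq 9$ by the table.
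\end{proof}

We now pass from invariant functions to single orbits.

\begin{proposition}\label{prop:orbit}
Let $G\leq\GL_2(\Z/n\Z)$, and suppose that $\Gamma=G\cap\SL_2(\Z/n\Z)$ has $g(\Gamma)\leq1$. Let $O\subset P_n$ be a $G$-orbit, and let $m$ be the least divisor of $n$ such that $O$ is the full preimage of its image in $P_m$. Then $m\in L(G)$. In particular, $m\in\cG_0\cup\cG_1$.
\end{proposition}

\begin{proof}
Since $L(G)\subset L(\Gamma)$, the conclusions of Lemma \ref{lem:levels} hold for $L(G)$. We may assume $m>1$. Replace $O$ by its image in $P_m$, and let $f\in V_m^G$ be its indicator function. For a prime $\ell\mid m$, let $\pi_\ell:V_m\to V_{m/\ell}$ be averaging over the fibres of $P_m\to P_{m/\ell}$. Being an orbit, $O$ fills the same proportion $x_\ell$ of each such fibre that it meets. By minimality of $m$ we have $x_\ell<1$, so $(1-\pi_\ell)f\neq0$. If $m$ is a power of $\ell$, this function lies in $U_m^G$ and we are done.

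Let $\ell,q$ be distinct primes dividing $m$. A fibre of $P_m\to P_{m/\ell q}$ is a rectangle, whose rows are fibres over $P_{m/\ell}$ and whose columns are fibres over $P_{m/q}$. Take a rectangle which meets $O$, and let $z$ be the proportion of it that $O$ fills. Looking at one column, we see that $O$ meets a proportion at least $x_q$ of the rows. Hence $z\geq x_\ell x_q$. At the points of $O$ in this rectangle,
$$(1-\pi_\ell)(1-\pi_q)f=1-x_\ell-x_q+z\geq(1-x_\ell)(1-x_q)>0.$$
Therefore $L(G)$ contains a divisor of $m$ having the same $\ell$-part and the same $q$-part as $m$. No element of $\cG_0\cup\cG_1$ has three prime factors. So the product of any two prime power parts of $m$ lies in $L(G)$. This settles the case of two prime factors.

Suppose that $m$ has at least three prime factors. The product of two odd prime power parts of $m$ must be $15$ or $21$, and so lies in $\cG_1$. All other products of two parts then lie in $\cG_0$. This forces $m=30$ and $6,10,15\in L(G)$.

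As $30\notin L(G)$, we have $2\notin L(G)$. Thus $G$ is transitive on the three points of $P_2$, and $U_2$ is irreducible under $G$. It embeds in both $U_3$ and $U_5$, so $U_2^{\otimes3}$ embeds in $U_{30}$. The trilinear form $\sum_{y\in P_2}f_1(y)f_2(y)f_3(y)$ on $U_2$ is invariant, and is non-zero at $f_1=f_2=f_3=(2,-1,-1)$. Hence $30\in L(G)$, a contradiction.
\end{proof}

\section{Isogeny degrees which occur infinitely often}

We will use that every proper divisor of an element of $\cG_0\cup\cG_1$ lies in $\cG_0$.

\begin{proof}[Proof of Theorem \ref{thm:pullback}]
For $n\leq 2$ take $m=n$, so assume $n\geq3$. The curve $X(n)$ and the action of $\SL_2(\Z/n\Z)$ on it are defined over $\Q(\zeta_n)$. Its non-cuspidal points are pairs $(E,\alpha)$, where $\alpha$ is a basis of $E[n]$ with Weil pairing $\zeta_n$.

For each non-CM $j\in k$, choose such a pair $x_j=(E_j,\alpha_j)$ with $E_j$ defined over $k$ and $j(E_j)=j$. Let $G_j\leq\GL_2(\Z/n\Z)$ be the Galois image in the basis $\alpha_j$. Let $J$ consist of the CM $j$-invariants in $k$, together with those $j$ whose group $G_j$ is obtained from only finitely many $j$-invariants. Since $\GL_2(\Z/n\Z)$ has finitely many subgroups, $J$ is finite.

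Suppose that $j(E)\notin J$, and put $G=G_{j(E)}$ and $\Gamma=G\cap\SL_2(\Z/n\Z)$. The points $x_j$ with $G_j=G$ map to infinitely many $k(\zeta_n)$-rational points of $X_\Gamma$. By Faltings' theorem, $g(\Gamma)\leq1$. Applying Proposition \ref{prop:orbit} to the orbit of $C$, we obtain a divisor $m$ of $n$ with
$$[k(C):k(C[m])]=\psi(n)/\psi(m),\qquad U_m^G\neq0,\qquad m\in\cG_0\cup\cG_1.$$
It remains to show that $X_0(m)(k)$ is infinite if $m\in\cG_1$.

In that case $A=X_0(m)$ is an elliptic curve over $\Q$, with a rational cusp as origin. Each $y\in P_m$ gives a map $\phi_y:X(n)\to A$, which sends $(E,\alpha)$ to $E$ with the subgroup of order $m$ labelled by $y$. Choose a non-zero integer-valued $c\in U_m^G$ and put
$$\Phi=\sum_{y\in P_m}c(y)\,\phi_y:X(n)\to A.$$
If $G_j=G$, the absolute Galois group of $k$ permutes the points $\phi_y(x_j)$ through the action of $G$ on $P_m$. Hence $\Phi(x_j)\in A(k)$, and it suffices to prove that $\Phi$ is not constant.

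Let $\omega\neq0$ be an invariant differential on $A$. Consider the $\Q$-linear map
$$\lambda:V_m\to H^0(X(n),\Omega^1),\qquad \lambda(f)=\sum_{y\in P_m}f(y)\,\phi_y^*\omega.$$
It is non-zero, and its kernel is stable under $\SL_2(\Z/n\Z)$. Let $r$ be a proper divisor of $m$, and let $f$ be the indicator function of a fibre of $P_m\to P_r$. Then $\lambda(f)$ is a pullback of the trace of $\omega$ to $X_0(r)$. This trace vanishes because $X_0(r)$ has genus $0$. So $\lambda$ kills $V_r$ for all such $r$, and it cannot also kill $U_m$. By Lemma \ref{lem:irreducible} it is injective on $U_m$. Thus $\Phi^*\omega=\lambda(c)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $n\in\Psi_k^\infty(d)$. There are then a curve $E/k$ with $j(E)\notin J$ and a cyclic subgroup $C$ of order $n$ with $[k(C):k]\mid d$. For the divisor $m$ given by Theorem \ref{thm:pullback}, the number $\psi(n)/\psi(m)$ divides $d$.

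Conversely, let $m\in\Psi_k^\infty(1)$ divide $n$. We show that infinitely many $j\in k$ admit a cyclic subgroup $C$ of order $n$ with $[k(C):k]=\psi(n)/\psi(m)$. If $m\in\cG_0$, this is Hilbert's irreducibility theorem for the cover $X_0(n)\to X_0(m)\cong\mathbb P^1$.

If $m\in\cG_1$, take any of the infinitely many $j\notin J$ for which $E_j$ has a cyclic subgroup $C_0$ of order $m$ defined over $k$. Let $C\supset C_0$ be cyclic of order $n$, and let $m'$ be the divisor that Theorem \ref{thm:pullback} attaches to $C$. Every cyclic subgroup of order $n$ containing $C[m']$ is conjugate to $C$, and so contains $C_0$. This forces $m\mid m'$. Since $m\in\cG_1$ and $m'\in\cG_0\cup\cG_1$, we get $m'=m$. Hence $[k(C):k]=\psi(n)/\psi(m)$.
\end{proof}

\section{Isogeny degrees over extensions of odd degree}

In this section $F$ denotes a number field, and elliptic curves may have CM.

\subsection{Prime powers}

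The first lemma is essentially contained in \cite{Novak}, and rests on \cite[Proposition 3.6]{CN}.

\begin{lemma}\label{lem:up}
Suppose that $E/F$ has an $m$-isogeny over $F$, that $m\mid n$, and that $\psi(n)/\psi(m)$ is odd. Then $E$ has an $n$-isogeny over an extension of $F$ of degree dividing $\psi(n)/\psi(m)$.
\end{lemma}

\begin{proof}
By induction we may assume that $n=\ell m$ with $\ell$ prime. Suppose that $\ell\mid m$, so that $\psi(n)/\psi(m)=\ell$. The Galois group permutes the $\ell$ cyclic subgroups of order $n$ containing the given kernel through a group of affine maps of $\F_\ell$. Such a group is transitive or has a fixed point; see \cite[Corollary 2.7]{Novak}. If $\ell\nmid m$, then $\ell+1$ is odd, so $\ell=2$. In this case $E$ has a point of order $2$ over $F$ or over a cubic extension.
\end{proof}

For the converse we need a computation which, for matrices congruent to $I$ modulo $\ell$, appears in \cite[Lemma 2.18]{Novak}.

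\begin{lemma}\label{lem:power}
Let $\ell$ be an odd prime and $g\in\GL_2(\Z_\ell)$. Suppose that $\delta=(\tr g)^2-4\det g$ is divisible by $\ell$, and by $9$ if $\ell=3$. If the lower left entry of $g$ has valuation $a$, then that of $g^{\ell^i}$ has valuation $a+i$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Write $2g=tI+Y$ with $t=\tr g$. Then $t$ is a unit and $Y^2=\delta I$. So $2^\ell g^\ell=t'I+uY$ for some $t'\in\Z_\ell$, where
$$u=\sum_{i=0}^{(\ell-1)/2}\binom{\ell}{2i+1}t^{\ell-2i-1}\delta^i\equiv\ell t^{\ell-1}\pmod{\ell^2}.$$
Thus passing from $g$ to $g^\ell$ raises the valuation of the lower left entry by exactly $1$. It replaces $\delta$ by $4^{1-\ell}u^2\delta$, so the argument can be repeated.
\end{proof}

\begin{proposition}\label{prop:down}
Let $\ell$ be an odd prime and let $E/F$ have an $\ell$-isogeny over $F$. If $\ell=3$, suppose that $E$ has a $9$-isogeny over $F$ or two $3$-isogenies over $F$ with distinct kernels. Let $C$ be cyclic of order $\ell^b$, where $b\geq1$, with $[F(C):F]$ odd. Then there is an $a$ with $1\leq a\leq b$ such that $E$ has an $\ell^a$-isogeny over $F$ and $\ell^{b-a}$ divides $[F(C):F]$.
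\end{proposition}

\begin{proof}
It is enough to find such an $a$ with $0\leq a\leq b$, since $a=0$ can be replaced by $a=1$. Let $G\leq\GL_2(\Z_\ell)$ be the $\ell$-adic Galois image. It is triangular modulo $\ell$ in a suitable basis. Let $N$ be the kernel of the ratio of the two diagonal characters modulo $\ell$. Then $G/N$ is cyclic, and $N$ is a pro-$\ell$ group modulo scalars.

Every element $\sm{w&x\\y&z}$ of $N$ satisfies the hypothesis of Lemma \ref{lem:power}, because $\delta=(w-z)^2+4xy$. For $\ell=3$ we use here that there is a basis in which $9\mid xy$ for all elements of $G$, and that $\delta$ does not depend on the basis.

Now choose a basis whose first vector generates $C$ modulo $\ell^b$. Let $C'$, of order $\ell^a$, be the largest $N$-stable subgroup of $C$. If $a<b$, some $g\in N$ has lower left entry of valuation $a$. By Lemma \ref{lem:power}, the orbit of $C$ under $g$ has length $\ell^{b-a}$. The length of the $N$-orbit of $C$ is a power of $\ell$, and it divides the length of the $G$-orbit because $N$ is normal. So $\ell^{b-a}$ divides $[F(C):F]$.

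It remains to find an $\ell^a$-isogeny over $F$. We may assume that $C'$ is not defined over $F$, so that $G\neq N$. Let $C''$ be the largest subgroup of $C'$ defined over $F$. Let $\phi:E\to E'=E/C''$ be the quotient map, and put $Z=\phi(C')$. This group is cyclic, say of order $\ell^r$. The number of conjugates of $Z[\ell]$ is odd and greater than $1$. Hence $Z$ has three conjugates which intersect pairwise trivially. The normal subgroup $N$ stabilises all three, so it acts on $E'[\ell^r]$ by scalars.

Let $g\in G$ generate $G/N$. Its eigenvalues modulo $\ell$ are distinct elements of $\F_\ell$. So $E'[\ell^r]$ is the direct sum of two eigenspaces of $g$, each cyclic of order $\ell^r$. Both are $G$-stable, and at least one does not contain $\phi(E[\ell])$. The preimage of that one under $\phi$ is cyclic of order $\ell^a$ and is defined over $F$.
\end{proof}

\subsection{Primes}

\begin{definition}
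A prime $\ell$ is \emph{exceptional} for $E/k$ if $E$ has an $\ell$-isogeny over some odd degree extension of $k$, but has none over $k$.
\end{definition}

For non-CM curves over $\Q$, the odd exceptional primes were found in \cite[Proposition 3.3]{CN}. The dihedral groups below also govern the local--global problem for isogenies \cite{Sutherland}. The proof of Proposition \ref{prop:critical} adapts the inertia argument of Serre \cite{Serre72}, as used for that problem by Anni \cite{Anni}.

\begin{lemma}\label{lem:dihedral}
Let $H\leq\PGL_2(\F_\ell)$ have no fixed point on $P_\ell$, and suppose that it has an orbit of odd length $h$. Then $H$ is cyclic of order $h$ or dihedral of order $2h$, and $h$ divides $\ell-1$ or $\ell+1$. In particular, $\ell\neq 3$.
\end{lemma}

\begin{proof}
This is clear for $\ell=2$, so let $\ell$ be odd. We use the classification of subgroups in \cite[\S2]{Serre72}. If $\ell$ divided $|H|$, then $H$ would contain $\PSL_2(\F_\ell)$, whose only orbit has even length. So $|H|$ is prime to $\ell$, and point stabilisers in $H$ are cyclic.

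A Sylow $2$-subgroup of $H$ fixes a point of the odd orbit, so it is cyclic. This excludes $A_4$, $S_4$, $A_5$ and dihedral groups of order divisible by $4$. If $H$ is cyclic, it lies in a non-split torus and acts freely. Otherwise $H$ is dihedral of order $2h'$, where $h'\geq3$ is odd and divides $\ell\pm1$. Its rotation subgroup acts freely away from its fixed points. These, if there are any, form an $H$-orbit of length $2$. Hence $h=h'$.
\end{proof}

\begin{proposition}\label{prop:critical}
Every exceptional prime for $E/k$ is critical for $k$.
\end{proposition}

\begin{proof}
Suppose that $\ell$ is exceptional, and that some prime $\mathfrak l\mid\ell$ of $k$ has odd ramification index $e$ with $\ell>6e+1$. Let $H$ be the projective mod $\ell$ image, and let $H_0\leq H$ be the image of inertia at $\mathfrak l$. By Lemma \ref{lem:dihedral}, $|H|$ is prime to $\ell$, so $H_0$ is cyclic. The determinant maps inertia onto the group of $e$-th powers in $\F_\ell^\times$, which contains a non-square. So $|H_0|$ is even, and Lemma \ref{lem:dihedral} gives $|H_0|=2$.

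There is a totally ramified extension $K/k_{\mathfrak l}$ of degree $c\leq3$ over which some quadratic twist of $E$ is semistable. In the potentially multiplicative case take $c=1$. In the potentially good case $v(\Delta)$ is divisible by $2$ or by $3$, as $\ell\geq5$, and we choose $c$ with $6\mid c\,v(\Delta)$. Replace $E$ by this twist over $K$, which does not change the projective representation. The absolute ramification index $e'=ce$ of $K$ satisfies $2e'<\ell-1$.

If the reduction is ordinary or multiplicative, inertia acts on $E[\ell]$ triangularly, with the cyclotomic and the trivial character on the diagonal. Then $|H_0|\geq(\ell-1)/e'>2$.

If the reduction is supersingular, the $\ell^2-1$ points of order $\ell$ lie in the formal group. Their parameters have positive valuations with sum $e'$. One of the points thus has valuation at most $e'/(\ell^2-1)$, and so has at least $(\ell^2-1)/e'$ conjugates under inertia. The subgroup it generates has at least $(\ell+1)/e'>2$ conjugates. Both cases contradict $|H_0|=2$.
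\end{proof}

\subsection{Arbitrary isogeny degrees}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
It suffices to treat a single curve $E/k$, since $\Psi_k(d)$ is the union of the $\Psi_E(d)$ over non-CM curves. Lemma \ref{lem:up} gives $\Psi_E(d_0)^{[d/d_0]}\subset\Psi_E(d)$ for every $d_0\mid d$.

Conversely, let $C$ be cyclic of order $n$ with $[k(C):k]\mid d$. We build a field $F$ with $k\subset F\subset k(C)$ in two steps. All the degrees which appear are odd.

The first step is needed only if $3\mid n$. The prime $3$ is not exceptional by Lemma \ref{lem:dihedral}, so $E$ has a $3$-isogeny over $k$. If $C[3]$ is defined over $k$, adjoin $k(C[9])$. Otherwise adjoin $k(C[3])$. This extension has degree $1$ or $3$. Over it, either the $3$-primary part of $C$ is rational, or the hypothesis of Proposition \ref{prop:down} for $\ell=3$ holds.

In the second step, adjoin the fields $k(C[\ell])$ for the exceptional primes $\ell\mid n$, one at a time. The degree of each extension is odd and divides the order of the projective mod $\ell$ image over $k$. By Lemma \ref{lem:dihedral}, it divides $\ell^2-1$. By Proposition \ref{prop:critical}, the degree $d_0=[F:k]$ of the resulting field divides $D_k$. It also divides $d$.

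If $n$ is even, then $C[2]$ is defined over $F$. Indeed, if $2$ is not exceptional, $[k(C[2]):k]$ is odd and at most $2$. The degree of the $2$-primary part of $C$ over $F$ is then a power of $2$, hence equal to $1$.

Over $F$, each odd primary part of $C$ is rational or is covered by Proposition \ref{prop:down}. So for every $\ell^b\,\|\,n$ we have an exponent $a_\ell$ with $1\leq a_\ell\leq b$, an $\ell^{a_\ell}$-isogeny over $F$, and the divisibility $\ell^{b-a_\ell}\mid[k(C):F]$. Put $m=\prod\ell^{a_\ell}$. Then $m\in\Psi_E(d_0)$, and $\psi(n)/\psi(m)=n/m$ divides $d/d_0$. This proves the formula.

Finally, suppose that $\gcd(d,6)=1$. Then $F=k$, unless some exceptional prime $\ell$ has $h$ coprime to $6$ in Lemma \ref{lem:dihedral}. As $h>1$ divides $\ell\pm1$, this requires $\ell\geq11$, and $h=5$ if $\ell=11$. The mod $\ell$ image then lies in the normaliser of a Cartan subgroup, which is split if $\ell=11$. So $E$ gives a $k$-point on $X_s^+(11)$, or on $X_s^+(\ell)$ or $X_{ns}^+(\ell)$ for one of the finitely many critical $\ell\geq13$. These curves have genus at least $2$, so Faltings' theorem leaves finitely many values of $j(E)$.
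\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
In the first case the critical primes are $2,3,5,7$, so $D_k=81$. In the second case, above every $\ell$ there is a prime with odd ramification index. Critical primes are then at most $6[k:\Q]+1$, and so the prime factors of $D_k$ are at most $3[k:\Q]+1$.
\end{proof}

\begin{remark}
There is no odd prime $p$ for which $\Psi_E(p)=\Psi_E(1)^{[p]}$ holds for all $k$ and all non-CM $E/k$. To see this, take an odd prime $\ell\equiv-1\pmod p$ and a non-CM curve $E/\Q$ with surjective mod $\ell$ representation. Let $k$ be the fixed field of a subgroup of order $p$ of $\PGL_2(\F_\ell)$. This subgroup acts freely on $P_\ell$, so $\ell$ lies in $\Psi_E(p)$ but not in $\Psi_E(1)^{[p]}$. Thus, for individual curves, $D_k$ cannot be replaced by a constant independent of $k$.
\end{remark}

\section{Uniformity in the degree}

We use the following consequence of \cite[Theorem 1.2]{BELOV}. Given $k$ and a finite set $\Sigma$ of primes, there is an integer $M$ such that, for every non-CM $E/k$, the Galois image in $\prod_{\ell\in\Sigma}\GL_2(\Z_\ell)$ contains all matrices congruent to $I$ modulo $M$.

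\begin{lemma}\label{lem:uniform}
Let $\Sigma$ be a finite set of primes. In Theorem \ref{thm:pullback}, one set $J$ serves for all $n$ whose prime factors lie in $\Sigma$. If Serre's uniformity question has a positive answer over $k$, one set $J$ serves for all $n$.
\end{lemma}

\begin{proof}
Let $J$ be the union of the sets that Theorem \ref{thm:pullback} provides for the divisors of $M$, together with the CM $j$-invariants in $k$. Let $j(E)\notin J$, let the prime factors of $n$ lie in $\Sigma$, and put $n'=\gcd(n,M)$. The mod $n$ image contains the kernel of reduction modulo $n'$, which is transitive on the fibres of $P_n\to P_{n'}$. Hence $[k(C):k(C[n'])]=\psi(n)/\psi(n')$. Now apply Theorem \ref{thm:pullback} to $C[n']$.

For the second claim, let $\Sigma$ contain $2,3,5$ and all primes at which some non-CM curve over $k$ has non-surjective representation. By \cite[Chapter IV, \S3.4]{Serre68}, the adelic image of every non-CM $E/k$ then contains $\prod_{\ell\notin\Sigma}\SL_2(\Z_\ell)$. If $n_\Sigma$ is the part of $n$ supported on $\Sigma$, it follows that $[k(C):k(C[n_\Sigma])]=\psi(n)/\psi(n_\Sigma)$. Apply the first claim to $C[n_\Sigma]$.
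\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\Sigma$ consist of the critical primes and the primes in $\Psi_k(1)$. By Proposition \ref{prop:critical}, all prime factors of elements of $\Psi_k(d)$ lie in $\Sigma$ when $d$ is odd. Take $J$ as in Lemma \ref{lem:uniform}, and let $E_1,\dots,E_s$ represent the non-CM $j$-invariants in $J$. If $j(E)\notin J$, then $\Psi_E(d)\subset\Psi_k^\infty(1)^{[d]}$ for all odd $d$. On the other hand, $\Psi_k^\infty(1)^{[d]}\subset\Psi_k(d)$ by Theorem \ref{thm:infinite}. This gives the formula for odd $d$. Under the stronger hypothesis, the second part of Lemma \ref{lem:uniform} gives it for all $d$ in the same way.
\end{proof}

\end{document}
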